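\documentclass[aps,prd,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title{Thermal entropy from entanglement entropy in general quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Wu showed by the replica trick that, in a two-dimensional CFT, the entanglement entropies of a short interval and of its complement differ by the thermal entropy when the interval shrinks to a point. In this letter we prove this relation without replicas for local quantum field theories on a compact homogeneous space of any dimension, with or without conformal symmetry. The only obstruction is the presence of topological point operators, and the relation then fails by exactly their Shannon entropy. For a CFT on a sphere with a convergent radial quantization, we prove a closed formula for the leading correction at every temperature. We also show that in two-dimensional CFTs with a sparse spectrum and a uniform growth bound on four-point functions, the relation holds at leading order in the central charge for intervals of finite length.
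\end{abstract}

\maketitle

\section{Introduction}

In a pure state, a region $A$ and its complement $A^c$ have the same entanglement entropy. Heating the system destroys this symmetry. In the Gibbs state
\be
\rho=\frac{e^{-\beta H}}{\Tr e^{-\beta H}}=\sum_{n\ge1}p_n|n\rangle\langle n|
\ee
the two entropies differ, and the Araki-Lieb inequality \cite{AL} bounds their difference by the thermal entropy $S_{th}$. For a ball $A$ of diameter $l$, the distance from saturation is the deficit
\be
\cD(l)=S_{th}-\big(S_{A^c}-S_A\big)\ge0 .
\ee

Holography suggests that the deficit vanishes for small regions. In a black hole background, the Ryu-Takayanagi surface \cite{RT} of a large region splits into the horizon and the surface of the small complement. On this basis Azeyanagi, Nishioka and Takayanagi \cite{ANT} proposed that
\be\label{rel}
S_{th}=\lim_{l\to0}\big(S_{A^c}-S_A\big).
\ee
In classical gravity the deficit even vanishes on a finite range of $l$, called the entanglement plateau \cite{HMRT}. Chen and Wu \cite{CW} derived (\ref{rel}) for two-dimensional conformal field theories (CFTs) with a discrete spectrum, from the operator product expansion (OPE) of twist operators. They left two questions open: whether it survives without conformal symmetry, and whether it can be established in field theory in higher dimensions.

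Later work studied the corrections in two-dimensional CFT, again with replicas. Chen, Li and Zhang \cite{CLZ} computed $\cD(l)$ at high and at low temperature. Guo, Lin and Zhang \cite{GLZ} wrote the leading contribution of a primary at any temperature as a double sum over states, with the derivative in the replica index left unevaluated. A related problem is the vacuum mutual information of distant regions. Its leading term is known from replicas \cite{CCT,AF}, and was expressed through modular flow for general shapes in \cite{CTT}. Recently Jia \cite{Jia} obtained a formal expansion to all orders for two balls without replicas.

In this letter we answer both questions of \cite{CW}. For a local quantum field theory in $d\ge2$ spacetime dimensions, on a compact homogeneous space, we prove
\be\label{main1}
\lim_{l\to0}\cD(l)=-\sum_\alpha q_\alpha\log q_\alpha .
\ee
Here the $q_\alpha$ are the thermal probabilities of the sectors distinguished by topological point operators. An irreducible theory has only one sector, so (\ref{rel}) holds. Next, for a CFT on $S^{d-1}$ whose lightest nontrivial operators $O_k$ have dimension $\Delta$ and any spin, we prove
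\be\label{main2}
\cD(l)=\frac{l^{2\Delta}}{2\Gamma(2\Delta+2)}\sum_{k:\Delta_k=\Delta}\sum_{m,n}\sqrt{p_mp_n}\,
\big|\langle m|\hat O_k|n\rangle\big|^2\,
\Big|\Gamma\Big(\Delta+1+\frac{i\beta(E_m-E_n)}{2\pi}\Big)\Big|^2+o(l^{2\Delta}),
\ee
where $\hat O_k=O_k-\Tr\rho O_k$. This requires one further assumption, the convergence of radial quantization. The same method gives a bound at finite $l$, from which we derive a plateau at large central charge under stated hypotheses on the CFT data. We end with examples that show the limits of these results.

\section{General proof}

Let space be a compact connected Riemannian manifold of dimension $d-1\ge1$, on which a compact connected Lie group $G$ acts transitively by isometries. Circles, spheres and flat tori are examples. We assume the following.
\begin{itemize}
\item[(a)] Each open ball $A$ has a von Neumann algebra $\cA(A)$ of observables on $\cH$, increasing with $A$. It is hyperfinite, that is, generated by an increasing sequence of finite-dimensional subalgebras. (This is a standard consequence of nuclearity \cite{BDF}.)
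\item[(b)] $G$ acts by strongly continuous unitaries $U_g$ that commute with $H$, and $U_g\cA(A)U_g^*=\cA(gA)$.
\item[(c)] $[a(t),b]=0$ for $a\in\cA(A)$, $b\in\cA(B)$ and $|t|<\mathrm{dist}(A,B)$, where $a(t)=e^{iHt}ae^{-iHt}$.
\item[(d)] $\Tr e^{-\beta H}$ and $S_{th}$ are finite at the given temperature.
\end{itemize}
No boost or scale symmetry is needed.

Both $S_A$ and $S_{A^c}$ diverge in the continuum, so we first give a meaning to their difference. Purify $\rho$ by the thermofield double $|\Psi\rangle=\sum_n\sqrt{p_n}|n\rangle|n\rangle_E$. Regulate $A$ by a finite-dimensional subalgebra $F\subset\cA(A)$, and $A^c$ by its commutant $F'$ on $\cH$. Purity gives $S(F')=S(FE)$ and $S_{th}=S(E)$, so
\be
S_{th}-S(F')+S(F)=I(F:E),
\ee
a mutual information, as observed in \cite{FLM,CLZ}. Relative entropy increases to its limit along any increasing sequence of subalgebras that generates the full algebra \cite{OP}. Removing the regulator therefore gives
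\be
\cD(l)=I(\cA(A):E),
\ee
defined by Araki's relative entropy and independent of the sequence. Any other regulator whose algebra lies between those of the balls of diameters $l\pm\epsilon$ gives a value between $\cD(l-\epsilon)$ and $\cD(l+\epsilon)$.

Let $\cZ$ be the intersection of the algebras of all balls. Its elements can be localized anywhere, and we call them topological point operators. We show that $\cZ$ is generated by its minimal projections $P_\alpha$, and that (\ref{main1}) holds with $q_\alpha=\Tr\rho P_\alpha$.

The first step is to identify the operators localized at a point $x$. Let $A_l$ be the ball of diameter $l$ around $x$, and put $\cZ_x=\bigcap_l\cA(A_l)$. In Minkowski space the triviality of such operators goes back to Wightman \cite{Wightman}. Here we use a version of the $f$-sum rule in the Gibbs state.

Write $a_g=U_gaU_g^*$. For $a,a'\in\cZ_x$, locality gives $[a_g,a'_{g'}]=0$ when $gx\ne g'x$. Such pairs $(g,g')$ are dense, so by continuity the commutator always vanishes. Now take $a=a^*\in\cZ_x$ and consider
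\be
C(t,g,g')=\Tr\rho\,[a_g(t),a_{g'}].
\ee
This function is continuous and vanishes at $t=0$. Since $G$ is compact, it is $o(1)$ uniformly as $t\to0$. It is also supported on the pairs with $\mathrm{dist}(gx,g'x)\le|t|$, whose Haar measure is $O(|t|^{d-1})$. Hence $b=\int f(g)a_g\,dg$, with $f$ real and continuous, satisfies
\be
i\Tr\rho\,[b(t),b]=\sum_{m,n}|p_m-p_n|\,|b_{mn}|^2\sin\omega_{mn}t=o(t),
\qquad\omega_{mn}=|E_m-E_n| .
\ee
The sum converges absolutely. Integrating from $0$ to $T$ gives
\be
\sum_{E_m\ne E_n}|p_m-p_n|\,|b_{mn}|^2\,\frac{1-\cos\omega_{mn}T}{\omega_{mn}}=o(T^2).
\ee
Every term is nonnegative, and a nonzero $b_{mn}$ would contribute at order $T^2$. So $b_{mn}=0$ whenever $E_m\neq E_n$. Letting $f$ concentrate at the identity, we find that $\cZ_x$ commutes with $H$.

Each eigenspace of $H$ is finite-dimensional, and is preserved by $U_g$ and by the algebras $\cZ_y$ of all points $y$. On it these algebras generate a commutative algebra with finitely many minimal projections. Conjugation by $U_g$ permutes the projections continuously, and so fixes them because $G$ is connected. Thus $a_g=a$, which means that
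\be\label{point}
\cZ_x=\cZ .
\ee
Being commutative and commuting with $H$, the algebra $\cZ$ is diagonal in a suitable energy basis $|n\rangle$. It is therefore generated by its minimal projections $P_\alpha$.

The second step is to take the limit. Put $\rho_\alpha=P_\alpha\rho/q_\alpha$ and $h=-\sum_\alpha q_\alpha\log q_\alpha$, and compare $\Psi$ with
\be
\tau=\sum_\alpha q_\alpha\,\rho_\alpha\otimes\rho_\alpha .
\ee
The two states agree on $\cZ\otimes B(\cH_E)$, where the mutual information equals $h$. Monotonicity gives $\cD(l)\ge h$.

For the upper bound, split $E$ isometrically into $E_1E_2$ by
\be
|n\rangle\mapsto|n\rangle|0\rangle\quad(n\le N),\qquad|n\rangle\mapsto|0\rangle|n\rangle\quad(n>N).
\ee
Then $E_1$ has dimension $N+1$, and $S(E_2)\to0$ as $N\to\infty$ because $S_{th}$ is finite. For every finite-dimensional $F\subset\cA(A_l)$ the chain rule gives
\be\label{chain}
I(F:E)=I(F:E_1)+I(F:E_2|E_1)\le I(F:E_1)+2S(E_2).
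\ee
Let $2\epsilon_l$ be the norm of $\Psi-\tau$ on $\cA(A_l)\otimes B(\cH_{E_1})$. We claim that $\epsilon_l\to0$. Otherwise there are operators $y_l$ of norm at most one in these algebras, with $|(\Psi-\tau)(y_l)|$ bounded below. By (\ref{point}), a weak limit point of the $y_l$ lies in $\cZ\otimes B(\cH_{E_1})$. The two states agree there, which is a contradiction.

The states $\Psi$ and $\tau$ have the same marginal on $E_1$. Also $I_\tau(F:E_1)\le h$, since $\tau$ is a mixture of product states with weights $q_\alpha$. The Alicki-Fannes-Winter continuity bound for conditional entropy \cite{Winter} therefore gives
\be
I(F:E_1)\le h+2\epsilon_l\log(N+1)+(1+\epsilon_l)\,h_2\Big(\frac{\epsilon_l}{1+\epsilon_l}\Big),
\ee
where $h_2$ is the binary entropy. The right side does not depend on $F$. In (\ref{chain}) we now let $F$ increase to $\cA(A_l)$, then $l\to0$, and then $N\to\infty$. This gives $\limsup_{l\to0}\cD(l)\le h$ and proves (\ref{main1}).

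Since all $q_\alpha$ are positive, the relation (\ref{rel}) holds if and only if $\cZ=\mathbb C$. By (c), $\cZ$ commutes with the algebras of all small balls, so $\cZ=\mathbb C$ whenever these act irreducibly. The same is true if the ground state is unique and separating for local algebras, because an element of $\cZ$ maps it to a multiple of itself. The shape of the region is irrelevant, by monotonicity.

\section{Leading correction}

We now specialize to a CFT on the unit sphere $S^{d-1}$. In addition to (a)-(d), the conformal group acts covariantly, and the vacuum $\Omega$ is unique and is cyclic and separating for local algebras. We choose an orthonormal eigenbasis $H|k\rangle=\Delta_k|k\rangle$, with $\Delta_0=0$ for $\Omega$, and write $\Delta$ for the smallest positive eigenvalue.

Let $M$ be the algebra of the hemisphere centered at $x$, let $\sigma$ be the vacuum state on $M$, and let $e^{-K}$ be its modular operator. The modular flow is geometric \cite{BGL}. Let $U_\lambda$ be the dilation about $x$ that maps the hemisphere onto $A_l$, where $\lambda=\tan(l/4)$, and put $a_\lambda=U_\lambda aU_\lambda^*$. These transformations belong to one $sl(2,\mathbb R)$ subalgebra. Up to signs,
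\be
H=L_0,\qquad K=\pi(L_1+L_{-1}),\qquad U_\lambda=e^{u(L_1-L_{-1})},\qquad u=\tfrac12\log\lambda .
\ee
We use two facts about its positive energy representations. The first is the Schroer-Wiesbrock identity, proved in Theorem 2.3 of \cite{BDL}:
\be\label{SW}
e^{-K/4}a_\lambda\Omega=\lambda^H\,e^{-K/4}a\Omega,\qquad a\in M,\quad0<\lambda\le1 .
\ee
The second concerns the states of energy $\Delta$. They are annihilated by $L_1$, because they are orthogonal to $L_{-1}\Omega=0$ and no other state lies below them. They thus have the matrix elements of lowest weight vectors,
\be\label{coef}
\langle k'|U_\lambda e^{iKs}|k\rangle=\delta_{kk'}\big(\cosh u\cosh\pi s\pm i\sinh u\sinh\pi s\big)^{-2\Delta}.
\ee

The vector $e^{-K/4}a\Omega$ is the state that $a$ creates in radial quantization about $x$. Our further assumption is that it controls the thermal matrix elements of $a$ on one ball, however small. Precisely, for some $\lambda_0\in(0,1]$ and some constant $C_0$,
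\be\label{ass}
\|\rho^{1/4}a_{\lambda_0}\rho^{1/4}\|_2\le C_0\,\|e^{-K/4}a\Omega\|\qquad\text{for all }a\in M,
\ee
where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. This says that the Euclidean cylinder of length $\beta/2$ with a small ball removed defines a bounded amplitude. In $d=2$ it amounts to the finiteness of a genus two partition function, which the replica method also presupposes.

By (\ref{ass}), the map $e^{-K/4}a\Omega\mapsto\rho^{1/4}a_{\lambda_0}\rho^{1/4}$ extends to a bounded linear map $V$ on $\cH$. Define the matrices $O_k$ by $V|k\rangle=(2\lambda_0)^{\Delta_k}\rho^{1/4}O_k\rho^{1/4}$. Taking $a=1$ shows that $O_0=1$. For $\lambda\le\lambda_0$, (\ref{SW}) gives the OPE
\be\label{ope}
\langle m|a_\lambda|n\rangle=\sum_k(2\lambda)^{\Delta_k}\langle m|O_k|n\rangle\,\langle k|e^{-K/4}a\Omega\rangle ,
\ee
so $O_k$ is the local operator at $x$ that corresponds to $|k\rangle$. For $\lambda\le\lambda_0e^{-\beta/2}$ we also have
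\be\label{Q}
Q(\lambda)\equiv\sum_k(2\lambda)^{2\Delta_k}\|\rho^{1/4}O_k\rho^{1/4}\|_2^2\le C_0^2\,\Tr(\lambda/\lambda_0)^{2H}<\infty .
\ee

The operators of dimension $\Delta$ have unit normalization. Indeed, $\langle k|a_\lambda\Omega\rangle$ is a bounded functional of $e^{-K/4}a\Omega$, so $U_\lambda^*|k\rangle$ lies in the domain of $e^{K/4}$. Then $(2\lambda)^\Delta\langle k|O_k|\Omega\rangle$ is the continuation of (\ref{coef}) to $s=-i/4$, which is $(2\lambda^{\pm1})^\Delta$. The dependence on $\lambda$ fixes the sign, and $\langle k|O_k|\Omega\rangle=1$.

We next need to expand a relative entropy to second order. The formal answer is well known \cite{SU,Jia}, but the remainder must be controlled for an unbounded perturbation of a type III algebra.

\medskip\noindent\emph{Lemma. Let $\cN$ be hyperfinite, with a cyclic and separating unit vector $\Omega$, corresponding state $\sigma$ and modular operator $e^{-K}$. Put $\phi_v(y)=\langle v|e^{-K/4}y\Omega\rangle$ for $y\in\cN$. If $\omega_\epsilon=\sigma+\epsilon\phi_{v_\epsilon}$ are states and $v_\epsilon\to v$ in norm as $\epsilon\to0^+$, then}
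\be\label{lemma}
\lim_{\epsilon\to0}\frac{S(\omega_\epsilon\|\sigma)}{\epsilon^2}=\frac\pi4\int_{-\infty}^\infty\frac{\langle v|e^{iKs}|v\rangle}{\cosh^2\pi s}\,ds .
\ee

To prove it, define the Bogoliubov-Kubo-Mori norm of a Hermitian normal functional $\phi$, relative to a faithful state $\tau$, by
\be\label{bkm}
\|\phi\|_\tau^2=\int_0^1dr\,\sup_{y\in\cN}\big\{2\,\mathrm{Re}\,\phi(y)-r\,\tau(y^*y)-(1-r)\,\tau(yy^*)\big\}.
\ee
It has three properties.
\begin{itemize}
\item[(i)] If $\tau'\ge\gamma\tau$, then $\|\phi\|^2_{\tau'}\le\|\phi\|^2_\tau/\gamma$. This is immediate from (\ref{bkm}).
\item[(ii)] The norms computed in an increasing, generating sequence of finite-dimensional subalgebras increase to the norm in $\cN$. This follows from Kaplansky density and monotone convergence.
\item[(iii)] We have $\sigma(yy^*)=\|e^{-K/2}y\Omega\|^2$, and $\cN\Omega$ is a core for $e^{-K/2}$. So for $\phi=\phi_v$ and $\tau=\sigma$ the supremum is the expectation value of $e^{-K/2}/(r+(1-r)e^{-K})$ in $v$, and
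\be\label{kernel}
\|\phi_v\|^2_\sigma=\Big\langle v\Big|\frac{K/2}{\sinh(K/2)}\Big|v\Big\rangle
=\frac\pi2\int_{-\infty}^\infty\frac{\langle v|e^{iKs}|v\rangle}{\cosh^2\pi s}\,ds\le\|v\|^2 .
\ee
\end{itemize}

Work first in finite dimension. If $\tau$ has eigenvalues $\tau_a$, then (\ref{bkm}) equals $\sum_{a,b}|\phi_{ab}|^2(\log\tau_a-\log\tau_b)/(\tau_a-\tau_b)$. This is the quadratic form of the inner product $\Tr\phi\,\partial_t\log(\tau+t\psi)|_{t=0}$. Taylor's formula and (i) give, as in \cite{GR},
\be\label{taylor}
S(\omega\|\tau)=\int_0^1(1-t)\,\|\omega-\tau\|^2_{(1-t)\tau+t\omega}\,dt\le\|\omega-\tau\|_\tau^2 .
\ee
Suppose that $\tau$ is a state with $(1-\eta)\sigma\le\tau\le(1+\eta)\sigma$, where $\eta<1$. Put $X=\|\tau-\sigma\|_\sigma$ and $Y=\|\omega-\tau\|_\sigma$, and decompose
\be
S(\omega\|\sigma)=S(\tau\|\sigma)+\Tr(\omega-\tau)(\log\tau-\log\sigma)+S(\omega\|\tau).
\ee
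By (\ref{taylor}) and (i), the first term lies between $X^2/(2+2\eta)$ and $X^2/(2-2\eta)$, and the last lies between $0$ and $Y^2/(1-\eta)$. The middle term is the inner product of $\omega-\tau$ and $\tau-\sigma$, integrated along the segment from $\sigma$ to $\tau$. Its modulus is thus at most $XY/(1-\eta)$. Altogether,
\be\label{two}
\frac{X^2}{2(1+\eta)}-\frac{XY}{1-\eta}\le S(\omega\|\sigma)\le\frac{X^2/2+XY+Y^2}{1-\eta}.
\ee
The constants do not depend on the dimension, so by (ii) this inequality holds on $\cN$.

Let $J$ be the modular conjugation. The functionals $\phi_{v_\epsilon}$ are Hermitian and vanish on the identity, so $Jv=v$ and $v\perp\Omega$. Any such vector is a limit of vectors $v_b=e^{-K/4}b\Omega$ with $b=b^*\in\cN$ and $\sigma(b)=0$. For these, $\phi_{v_b}(y)=\langle\Omega|JbJ\,y\Omega\rangle$, so $\pm\phi_{v_b}\le\|b\|\sigma$. We may therefore apply (\ref{two}) with
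\be
\tau=\sigma+\epsilon\phi_{v_b},\qquad\eta=\epsilon\|b\|,\qquad X=\epsilon\|\phi_{v_b}\|_\sigma,\qquad Y\le\epsilon\|v_\epsilon-v_b\| .
\ee
Divide by $\epsilon^2$, let $\epsilon\to0$, and then let $v_b\to v$. Both bounds tend to $\frac12\|\phi_v\|_\sigma^2$, and (\ref{kernel}) gives the lemma.

We return to the deficit. Consider the state $\omega(a\otimes y)=\langle\Psi|a_\lambda\otimes y|\Psi\rangle$ on $M\otimes B(\cH_E)$. Then
\be\label{diff}
\cD(l)=S(\omega\|\sigma\otimes\rho)-S(\omega|_M\|\sigma).
\ee
This identity is elementary in finite dimension, and passes to the limit when the first term is finite. Represent $B(\cH_E)$ on Hilbert-Schmidt operators, so that $\sigma\otimes\rho$ has the vector $\Omega\otimes\rho^{1/2}$. Its modular Hamiltonian acts on $\xi\otimes|m\rangle\langle n|$ as $K+\beta(E_m-E_n)$. Since $\omega(a\otimes|m\rangle\langle n|)=\sqrt{p_mp_n}\langle m|a_\lambda|n\rangle$, the OPE (\ref{ope}) says that $\omega=\phi_w$, with
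\be\label{w}
w=\sum_{k,m,n}(2\lambda)^{\Delta_k}(p_mp_n)^{1/4}\,\overline{\langle m|O_k|n\rangle}\;|k\rangle\otimes|m\rangle\langle n|,
\qquad\|w\|^2=Q(\lambda).
\ee
The terms with $k=0$ give $\sigma\otimes\rho$. By (\ref{Q}) and dominated convergence, the remaining terms divided by $(2\lambda)^\Delta$ converge in norm to their part with $\Delta_k=\Delta$. The lemma thus applies to the first term of (\ref{diff}), with $\epsilon=(2\lambda)^\Delta$. It applies to the second term as well, with $w$ replaced by
\be
\sum_k(2\lambda)^{\Delta_k}\,\overline{\Tr\rho O_k}\;|k\rangle .
\ee
Subtracting the two results replaces $O_k$ by $\hat O_k$. Using (\ref{coef}) at $u=0$, and $2\lambda\sim l/2$, we arrive at
\be\label{time}
\cD(l)=\Big(\frac l2\Big)^{2\Delta}\frac\pi4\int_{-\infty}^\infty\frac{W(\beta s)\,ds}{\cosh^{2\Delta+2}\pi s}+o(l^{2\Delta}),
\ee
where
\be
W(t)=\sum_{k:\Delta_k=\Delta}\sum_{m,n}\sqrt{p_mp_n}\,|\langle m|\hat O_k|n\rangle|^2e^{i(E_m-E_n)t}
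\ee
is the connected correlator between the two sides of the thermofield double. The Fourier integral
\be
\int_{-\infty}^\infty\frac{e^{i\nu s}\,ds}{\cosh^{2\Delta+2}\pi s}=\frac{2^{2\Delta+1}}{\pi}\,\frac{|\Gamma(\Delta+1+i\nu/2\pi)|^2}{\Gamma(2\Delta+2)}
\ee
turns (\ref{time}) into (\ref{main2}). The coefficient is strictly positive, because $\langle k|\hat O_k|\Omega\rangle=1$. The exponent $2\Delta$ is therefore exact at every temperature.

Let us compare with the replica results on a circle of length $L$. For $L\gg\beta$, each real primary contributes $W(t)=(\pi/\beta)^{2\Delta}\cosh^{-2\Delta}(\pi t/\beta)$, and (\ref{time}) gives
\be
\frac{\sqrt\pi\,\Gamma(2\Delta+1)}{4\Gamma(2\Delta+3/2)}\Big(\frac{\pi l}{2\beta}\Big)^{2\Delta}.
\ee
This is the two-interval mutual information of \cite{CCT} at cross ratio $2\pi l/\beta$, in agreement with the reduction found in \cite{CLZ}. (Eq.~(2.35) there is printed with $\pi l/\beta$ in place of $\pi l/2\beta$.)

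For $\beta\gg L$, take the holomorphic stress tensor in the vacuum module, $O=(2\pi/L)^2\sqrt{2/c}\,\sum_nL_n$, and put $q=e^{-2\pi\beta/L}$. At order $q^2$ only $L_{\pm2}$ and $L_0$ contribute to (\ref{main2}). Using $|\Gamma(3+i\nu)|^2=(4+\nu^2)(1+\nu^2)\pi\nu/\sinh\pi\nu$, we find
\be
\Big[\frac{32\pi\beta(\beta^2+L^2)(4\beta^2+L^2)}{15L^5}+\frac{32}{15c}\Big]q^2\Big(\frac{\pi l}{L}\Big)^4 .
\ee
This agrees with the difference of Eqs.~(21) and (22) of \cite{GLZ}.

\section{Large central charge}

The representation (\ref{w}) also gives a bound at finite $l$. The quantity $\log\|w\|^2$ is the sandwiched R\'enyi divergence of order two of $\omega$ relative to $\sigma\otimes\rho$, and this divergence dominates the relative entropy \cite{Jencova}. Hence (\ref{diff}) implies
\be\label{logQ}
\cD(l)\le\log Q .
\ee
We use this to derive a plateau in two dimensions. Earlier CFT derivations rely on replica continuation and on dominance of the vacuum module \cite{CW2,CLZ}. In this section we instead take as given the standard sewing rules and the modular covariance of torus correlators.

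By sewing, the OPE (\ref{ope}) may be written in any local coordinate. On the torus with coordinate $\xi=x+it_E$ and periods $L$ and $i\beta$, choose $\zeta=\tanh(\pi\xi/\beta)$. The reference state $\sigma$ then becomes the thermal state of the infinite line. The operators $O_k$ are now defined in the coordinate $\zeta$, and $2\lambda$ is replaced by
\be
r=\tanh\frac{\pi l}{2\beta}.
\ee
Each $\|\rho^{1/4}O_k\rho^{1/4}\|_2^2$ is a torus two-point function, with insertions at $\xi=0$ and $\xi=i\beta/2$. We evaluate it by quantizing along the spatial direction, on the plane $z=e^{2\pi\xi/\beta}$. Then (\ref{logQ}) reads
\be\label{genus2}
\cD(l)\le\log\frac{\sum_{j,k}e^{-2\pi L\Delta_j/\beta}\,r^{2\Delta_k}F_{jk}}{\sum_je^{-2\pi L\Delta_j/\beta}},
\qquad F_{jk}=\langle j|O_k^\dagger(-1)\,O_k(1)|j\rangle .
\ee
The sums run over all states. The sphere four-point function $F_{jk}$ uses the coordinate $\zeta=(z-1)/(z+1)$ at $z=1$ and its mirror image at $z=-1$. Both are M\"obius coordinates, so no Schwarzian term appears, and $F_{0k}=F_{j0}=1$.

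Consider a family of modular invariant CFTs with $c\to\infty$, and make two assumptions.
\begin{itemize}
\item[(S)] The function $Y(s)=\sum_ke^{-s\Delta_k}$ satisfies $\log Y(s)=o(c)$ for every $s>2\pi$. This holds for a sparse light spectrum in the sense of \cite{HKS}, and gives $S_{th}=\pi cL/3\beta+o(c)$ for $\beta<L$.
\item[(F)] For every $\epsilon>0$ there are $\kappa\ge0$ independent of $c$, and $C_1$ with $\log C_1=o(c)$, such that $|F_{jk}|\le C_1e^{\epsilon\Delta_j+\kappa\Delta_k}$ for all $j,k$.
\end{itemize}
Fix any $\beta<L$ and choose $\epsilon<2\pi(L/\beta-1)$. The denominator in (\ref{genus2}) is at least one, so
\be
\cD(l)\le\log C_1+\log Y\Big(\frac{2\pi L}\beta-\epsilon\Big)+\log Y(-2\log r-\kappa).
\ee
Both arguments of $Y$ exceed $2\pi$ when $r<e^{-\pi-\kappa/2}$. We conclude that
\be\label{plateau}
S_{A^c}-S_A=S_{th}-o(c)\qquad\text{for all}\quad l<\frac{2\beta}\pi\operatorname{artanh}e^{-\pi-\kappa/2}.
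\ee
A plateau of nonzero length thus exists throughout the black hole phase. If $C_1$ and $Y(s)$ stay bounded as $c\to\infty$, the error is $O(1)$.

Condition (F) is a hypothesis on the OPE coefficients, which we have not verified in a specific holographic model. The range in (\ref{plateau}) is also shorter than the holographic one. For $L=\infty$ only $j=0$ contributes to (\ref{genus2}), and (F) is not needed. In that limit the problem is one of two intervals in the vacuum, whose mutual information is bounded by a partition function in \cite{Xu}.

\section{Counter-examples}

A discrete spectrum alone does not imply (\ref{rel}). The direct sum of two copies of an irreducible CFT is unitary, has a discrete spectrum, and satisfies (a)-(d). The projections onto the two summands are topological point operators, and (\ref{main1}) gives $\cD\to\log2$. The twist operator OPE of \cite{CW} tacitly assumes that the identity is the only operator of dimension zero.

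A compact scalar of large radius $R_\phi$ comes close to this situation. Its lightest operators have $\Delta\propto R_\phi^{-2}$, so the factor $l^{2\Delta}$ in (\ref{main2}) is small only when $\log(1/l)\gg R_\phi^2$. This is consistent with the observation in \cite{CW} that the limits $l\to0$ and $R_\phi\to\infty$ do not commute.

Without conformal symmetry, the convergence can be slower than any power of $l$. Take a free scalar of mass $\mu$ on a circle of length $L$. Let $\varphi_A$ be a smooth average of the field over $A$, and let $\varphi_E$ be its average over the whole circle in $E$. In the state $\Psi$ these are commuting Gaussian variables, with
\be
\langle\varphi_A^2\rangle=\frac{\log(1/l)}{2\pi}+O(1),\qquad
\langle\varphi_E^2\rangle=\frac{\coth(\beta\mu/2)}{2\mu L},\qquad
\langle\varphi_A\varphi_E\rangle=\frac1{2\mu L\sinh(\beta\mu/2)} .
\ee
Their classical mutual information is a lower bound for $\cD(l)$, and is at least half the square of their correlation coefficient. Therefore
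\be
\cD(l)\ge\frac{\pi+o(1)}{\mu L\sinh(\beta\mu)\,\log(1/l)} .
\ee
So no general power law can accompany (\ref{main1}).

\section{Conclusion and discussion}

We have shown that the relation (\ref{rel}) follows from locality, homogeneity of space and finiteness of the thermal entropy, in every dimension, provided that the theory is irreducible. For reducible theories (\ref{main1}) gives the exact mismatch. In a CFT satisfying (\ref{ass}), the approach to the limit is fixed by the thermal two-point function of the lightest operators through (\ref{main2}). In two dimensions, conditions (S) and (F) extend the relation to finite intervals at leading order in $c$.

Several questions remain. One would like to derive (\ref{ass}) from the finiteness of the partition function alone. For a massive theory with an ultraviolet fixed point, we expect (\ref{time}) to hold with the ultraviolet dimension and the full thermal correlator, but our proof relies on an exactly geometric modular flow. Finally, it is open whether (F) can be dropped, and which conditions on the CFT data give a plateau up to the holographic critical length.

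\end{document}
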